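\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\intercal}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\allowdisplaybreaks

\begin{document}

\title{The exact minimax power for testing the equality of two large covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-sample problem for covariance matrices when the dimension is proportional to the sample sizes, and may exceed their sum. The common covariance matrix is unknown, and alternatives are separated from the null in the affine invariant Frobenius distance. We determine the limiting minimax power for Gaussian data, with its exact constant, as a function of the limiting population spectrum. The constant is the smallest $\chi^2$ divergence of a family of eigenvector overlap measures from the limiting sample spectrum. We construct a single test that attains it without knowing the spectrum, and whose level and power guarantees need only bounded fourth moments. Over covariance matrices with eigenvalues in a given interval, the constant has a closed form and a phase transition. We also identify the spectra at which it exceeds the bound for affine invariant tests. The lower bound comes from the limiting likelihood ratio after all population eigenvectors have been integrated out.
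\end{abstract}

\section{Introduction}

Testing whether two populations have the same covariance matrix is a basic problem of multivariate analysis. When the dimension $p$ is comparable to the total sample size $n$, it is also a main application of the fluctuation theory of sample covariance matrices.

Many tests are available in this regime. Affine invariant tests, such as the corrected likelihood ratio tests of \cite{BJYZ,ZHB}, use the eigenvalues of one sample covariance matrix relative to the other, and need $p<n$. The test of Li and Chen \cite{LC} estimates $\tr(\Sigma_1-\Sigma_2)^2$ and allows any $p$. The test in \cite{CLX} is designed for sparse differences. Zhang, Zheng, Pan and Zhong \cite{ZZPZ} proved that spiked eigenvalues and linear spectral statistics are asymptotically independent, combined the two into a test, and found in simulations that it often beats those of \cite{LC,CLX}. Such comparisons raise the question of how much power any test can have, and which statistic achieves it.

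For one sample much is known. Cai and Ma \cite{CM} found the minimax rate for testing $\Sigma=I$ in Frobenius norm, and Butucea and Zgheib \cite{BZ} found sharp constants over classes with off-diagonal decay. Hansen, Ploberger and Tong \cite{HPT} obtained the power envelope against dense alternatives and showed that unknown scales cost nothing. For two samples, Johnstone and Onatski \cite{JO} obtained the envelope of affine invariant tests against one subcritical spike. For hypotheses about means, the power has been optimized within families of spectral shrinkage tests \cite{LAP,RL}.

To our knowledge, the minimax power over all two-sample covariance tests has not been determined. The difficulty is that the null hypothesis contains a nuisance matrix with about $p^2/2$ parameters, which cannot be estimated consistently. Revealing it to the statistician gives a bound that is not attainable. Removing it by affine invariance can waste information, and wastes all of it when $p\ge n$.

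This paper solves the problem for the affine invariant Frobenius distance $\rho$ defined in \eqref{def} below. If $p/n\to c$ and the pooled covariance matrix has limiting spectral distribution $H$, the minimax power at level $\alpha$ tends to
\begin{equation}\label{answer}
\Phi\Big(\frac{\rho\,\cE(H)}{2}-z_\alpha\Big),
\end{equation}
where $\cE(H)$ is given by \eqref{E}. If the pooled covariance matrix were known, the constant would be $1/c$.

There are three main contributions. First, we prove a central limit theorem (CLT) for a family of weighted cycle statistics, under the null and under all local alternatives, whatever their rank. Second, we find the limit of the likelihood ratio when the population eigenvectors are Haar distributed and the population spectrum is general. A duality between the two results then gives \eqref{answer} and an adaptive test attaining it. Third, we evaluate the constant. For example, if $c=1$ and the eigenvalues are only known to lie in $[1,\kappa]$, the separation $\rho$ needed for a given power is exactly $2\kappa-1$ times that for a known covariance matrix. For the unweighted Frobenius test the factor is $\kappa^2$.

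Section 2 states the results and Section 3 compares the constants numerically. Sections 4--7 contain the proofs. The analytic lemmas are proved in the Appendix.

Throughout, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, $\Phi$ is the standard normal distribution function and $\Phi(z_\alpha)=1-\alpha$. We write $\cP(A)$ for the probability measures on $A$, $\delta_x$ for a point mass, and $(n)_L=n(n-1)\cdots(n-L+1)$. A sum $\sum^*$ runs over distinct indices. The constant $C$ may vary between occurrences.

\section{The main results}

Let $y_1,\dots,y_n\in\mathbb R^p$ be independent and centered. The first $n_1$ have covariance matrix $\Sigma_1$ and the other $n_2$ have covariance matrix $\Sigma_2$. We test $H_0:\Sigma_1=\Sigma_2$. Put
\begin{equation}\label{def}
\Sigma=\frac{n_1\Sigma_1+n_2\Sigma_2}{n},\quad
\Delta=\frac{\sqrt{n_1n_2}}{n}(\Sigma_1-\Sigma_2),\quad
\Theta=\Sigma^{-1/2}\Delta\Sigma^{-1/2},\quad \rho_n=\tr\Theta^2 .
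\end{equation}
Let $s_k=\sqrt{n_2/n_1}$ for $k\le n_1$ and $s_k=-\sqrt{n_1/n_2}$ otherwise. Then
\begin{equation}\label{cov}
\sum_k s_k=0,\qquad \sum_k s_k^2=n,\qquad
\operatorname{Cov}(y_k)=\Sigma+s_k\Delta=\Sigma^{1/2}(I+s_k\Theta)\Sigma^{1/2}.
\end{equation}
The separation $\rho_n$ is unchanged by invertible linear transformations of the data. For Gaussian data and small $\|\Theta\|$, the average Kullback--Leibler divergence of an observation from $N(0,\Sigma)$ is $\rho_n(1+O(\|\Theta\|))/4$.

\subsection{Limiting laws for weighted cycle statistics}

\noindent\textbf{Assumption 1.} $y_k=\Gamma_kx_k$, where $\Gamma_k$ is a deterministic $p\times p$ matrix with $\Gamma_k\Gamma_k^\T=\Sigma+s_k\Delta$. The entries $x_{ik}$ are independent, with mean $0$, variance $1$ and fourth moments at most a fixed $\gamma_4\ge3$.

\noindent\textbf{Assumption 2.} $p/n\to c\in(0,\infty)$, and $n_1/n$ converges to a point of $(0,1)$.

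\noindent\textbf{Assumption 3.} The eigenvalues of $\Sigma$ lie in a fixed compact set $A\subset(0,\infty)$, and their empirical distribution $H_n$ converges weakly to $H$.

\medskip
Let $\mu_L=c\int t^L\,dH(t)$. Define
\begin{align*}
\hat\mu_L&=\frac1{n\,(n)_L}{\sum_{k_1,\dots,k_L}}^{\!\!*}\ \prod_{j=1}^L y_{k_j}^\T y_{k_{j+1}},\\
U_{r,r'}&=\frac1{(n)_L}{\sum_{k_1,\dots,k_L}}^{\!\!*}\ s_{k_1}s_{k_{r+2}}\prod_{j=1}^L y_{k_j}^\T y_{k_{j+1}}\qquad(L=r+r'+2),
\end{align*}
where $k_{L+1}=k_1$ and $r,r'\ge0$. The first is the cycle estimator of Kong and Valiant \cite{KV}, averaged over all cycles. The second marks two observations on the cycle with their group labels.

For a real polynomial $q(t)=\sum_rq_rt^r$, put $U(q)=\sum_{r,r'}q_rq_{r'}U_{r,r'}$ and $g(t)=tq(t)$. Let
\begin{equation}\label{V}
B(q)=c\int g^2\,dH,\qquad
V(q)=\sum_{j\ge1}c^j\int q[t_1,\dots,t_j]^2\prod_{i=1}^jt_i^2\,dH(t_i),
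\end{equation}
where $q[t_1,\dots,t_j]$ is the divided difference. The sum stops at $j=\deg q+1$, and its last term shows that $V$ is a positive definite quadratic form. The coefficients of $B$ and $V$ are polynomials in the $\mu_L$.

\begin{Th}\label{T1}
Suppose that Assumptions 1--3 hold.

(i) For fixed $L,r,r'$, we have $\hat\mu_L\to\mu_L$ in probability and $U_{r,r'}=\tr(\Delta\Sigma^r\Delta\Sigma^{r'})+O_p(1)$.

(ii) If $\rho_n$ is bounded, then for every fixed polynomial $q$,
\[
U(q)+B(q)-\tr\big[\{\Theta g(\Sigma)\}^2\big]\stackrel{D}\longrightarrow N\big(0,4V(q)^2\big).
\]
\end{Th}

\begin{Rem}
The limit depends neither on the fourth moments nor on the population eigenvectors, unlike the limits of spiked eigenvalues and linear spectral statistics in \cite{ZZPZ}. The matrix $\Theta$ may have any rank and need not commute with $\Sigma$.
\end{Rem}

\subsection{The power envelope when the eigenvectors are unknown}

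Define
\[
\psi(w)=w+cw\int\frac{t}{w-t}\,dH(t),\qquad R(w)=c\int\frac{t^2}{|t-w|^2}\,dH(t)\in(0,\infty].
\]
We use the following facts from \cite{SB}. For $z\in\mathbb C^+$, the equation $\psi(w)=z$ has a unique solution $w=\omega(z)$ in $\mathbb C^+$. The function $m=-1/\omega$ is the Stieltjes transform of a probability measure $F$. For Gaussian data under $H_0$, $F$ is the limiting spectral distribution of the $n\times n$ Gram matrix $K=(y_k^\T y_l/n)$.

For $\sigma\ge0$, the function $1/(\sigma-\omega)$ maps $\mathbb C^+$ to itself and behaves like $-1/z$ at infinity. So there is a probability measure $Q_\sigma$ with
\begin{equation}\label{Q}
\int\frac{dQ_\sigma(x)}{x-z}=\frac1{\sigma-\omega(z)} .
\end{equation}
Note that $Q_0=F$. The measure $Q_\sigma$ describes how the scores on a population eigenvector with eigenvalue $\sigma$ spread over the eigenvectors of $K$. It is a form of the overlap measure of Ledoit and P\'ech\'e \cite{LP}. For $\nu\in\cP(A)$ let $Q_\nu=\int Q_\sigma\,d\nu(\sigma)$ and
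\[
J(\nu)=\int\Big(\frac{dQ_\nu}{dF}-1\Big)^2dF,
\]
with $J(\nu)=\infty$ if $Q_\nu$ is not absolutely continuous with respect to $F$.

We now define priors. Fix $\rho>0$, and let $\Lambda=\diag(\sigma_1,\dots,\sigma_p)$ satisfy Assumption 3. Let $D=\diag(h_1,\dots,h_p)$, where
\begin{equation}\label{h}
0\le h_i\le C,\qquad \frac1p\sum_ih_i\delta_{\sigma_i}\to\nu\in\cP(A).
\end{equation}
Let $\Xi$ be symmetric, with zero diagonal and independent uniform signs above it, conditioned on $\|\Xi\|\le3\sqrt p$. This event has probability tending to one. Let $O$ be an independent Haar orthogonal matrix, and set
\[
\Theta_0=\frac{t_n}{p}D^{1/2}\Xi D^{1/2},\qquad \Sigma=O\Lambda O^\T,\qquad \Theta=O\Theta_0O^\T .
\]
The deterministic number $t_n>0$ is chosen so that $\tr\Theta_0^2=\rho$; thus $t_n^2\to\rho$. Let $P_1$ be the resulting mixture law of Gaussian data with covariances \eqref{cov}, and $P_0$ the same law with $\Theta=0$.

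\begin{Th}\label{T2}
Under Assumption 2, $J(\nu)$ is finite and, with $\tau=\rho J(\nu)/2$,
\[
\log\frac{dP_1}{dP_0}\stackrel{D}\longrightarrow N(-\tau^2/2,\tau^2)\quad\text{under }P_0 .
\]
Consequently, every test of asymptotic level $\alpha$ under $P_0$ has power at most $\Phi(\tau-z_\alpha)+o(1)$ under $P_1$, and this bound is attained.
\end{Th}

\subsection{The minimax power and an adaptive test}

The least favorable $\nu$ defines the constant in \eqref{answer}:
\begin{equation}\label{E}
\cE(H)=\min_{\nu\in\cP(A)}J(\nu).
\end{equation}
Let $\mathcal Q_d$ be the set of polynomials of degree at most $d$ with $tq(t)\ge1$ on $A$, and put $\cE_d(H)=1/\min_{\mathcal Q_d}V$. Lemma \ref{dual} shows that $\cE_d(H)\uparrow\cE(H)$.

Let $\hat B,\hat V$ be $B,V$ with each $\mu_L$ replaced by $\hat\mu_L$. Let $\hat q$ minimize $\hat V$ over $\mathcal Q_d$, and reject $H_0$ when
\[
T_{n,d}=\frac{U(\hat q)+\hat B(\hat q)}{2\hat V(\hat q)}>z_\alpha .
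\]
We accept $H_0$ if $\hat V$ is not positive definite on polynomials of degree at most $d$. The test uses $A$ but not $H$.

One more condition is needed, only for the converse.

\medskip
\noindent\textbf{Assumption 4.} The set $\{\sigma\in A:R(\sigma)=1\}$ is at most countable.

\medskip
The function $R$ is strictly convex on each interval outside the support of $H$. It is infinite at atoms, and at points near which $H$ has a density bounded below. So Assumption 4 holds for every finite mixture of point masses and of densities that are continuous and positive inside their supporting intervals.

\begin{Th}\label{T3}
Suppose that Assumption 2 holds, and fix $A$ and $\alpha\in(0,1)$.

(i) There is a sequence $d_n\to\infty$, not depending on $H$, with the following properties. The size of the test $T_{n,d_n}$ tends to $\alpha$, uniformly over null laws satisfying Assumption 1 with the spectrum of $\Sigma$ in $A$. For every $H\in\cP(A)$, every $\rho>0$ and every sequence of alternatives satisfying Assumptions 1 and 3 with $\rho_n\ge\rho$,
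\[
\liminf_n P(T_{n,d_n}>z_\alpha)\ge\Phi\big(\rho\,\cE(H)/2-z_\alpha\big).
\]
For fixed $d$, the same holds for $T_{n,d}$ with $\cE_d$ in place of $\cE$.

(ii) Let $H\in\cP(A)$ satisfy Assumption 4, and let $\rho>0$. Let $\phi_n$ be any tests of asymptotic level $\alpha$, uniformly over Gaussian null laws with the spectrum of $\Sigma$ in $A$. Then there are Gaussian alternatives satisfying Assumption 3, with $\rho_n=\rho$, under which
\[
\limsup_nE\phi_n\le\Phi\big(\rho\,\cE(H)/2-z_\alpha\big).
\]

(iii) Suppose in addition that $\psi'\ge0$ on $A\setminus\operatorname{supp}H$. Then (ii) remains true when the eigenvalues of $\Sigma$ are fixed in advance, under both hypotheses, as any sequence satisfying Assumption 3.
\end{Th}

\begin{Rem}
Part (iii) covers the generalized spiked model of \cite{ZZPZ}, in which $A$ consists of the support of $H$ and finitely many distant spikes. In that model, being told all eigenvalues of $\Sigma$ does not improve the minimax power.
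\end{Rem}

\begin{Rem}
The sequence $d_n$ comes from a diagonal argument and is not explicit. For each $H$, a fixed large $d$ comes arbitrarily close to the optimum. The statistics $U_{r,r'}$ and $\hat\mu_L$ then cost $n^{O(d)}$ operations.
\end{Rem}

\subsection{The price of an unknown covariance matrix}

If $\Sigma$ is known, whitening reduces the problem to $A=\{1\}$, where $\cE=1/c$. So $c\,\cE(H)$ is the efficiency relative to a known $\Sigma$.

\begin{Th}\label{T4}
Let $A=[a,b]$ and $\kappa=b/a$. Put $\kappa_*=\min\{\kappa,1/(1-c)\}$ if $c<1$, and $\kappa_*=\kappa$ if $c\ge1$.

(i) The minimum of $\cE(H)$ over $\cP(A)$ is attained at $H=\delta_b$ and equals
\[
\cE_*=\frac1{c\kappa_*^2-(\kappa_*-1)^2}.
\]
Hence the asymptotic minimax power over all Gaussian pairs with $aI\le\Sigma\le bI$ and $\rho_n\ge\rho$ is $\Phi(\rho\,\cE_*/2-z_\alpha)$.

(ii) We have $(1-c)_+\le c\,\cE(H)\le1$. The second inequality is strict if $H$ is not a point mass. For $c<1$, the first is strict if and only if
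\begin{equation}\label{crit}
c\int\frac{t}{t-a}\,dH(t)>1 .
\end{equation}
\end{Th}

\begin{Rem}\label{affine}
For Gaussian data, the power of an affine invariant test depends only on the eigenvalues of $\Theta$. Its worst-case power is therefore the same at every $\Sigma$. Letting $\kappa\to\infty$ in (i) shows that its efficiency is at most $(1-c)_+$. Thus all such tests, including the likelihood ratio and largest root tests, are strictly suboptimal when $c\ge1$ or \eqref{crit} holds.
\end{Rem}

\begin{Rem}
The statistic $T_{n,0}$ is a version of the Li--Chen statistic, and $\cE_0=a^2/\mu_2$. For small $\varepsilon>0$, the polynomial $q=1/a-\varepsilon(t-a)$ belongs to $\mathcal Q_1$. Unless $H=\delta_a$, it has a smaller $V$ than $q=1/a$, so degree one already improves the guarantee. A test based only on the two separate sample spectra, such as that of \cite{ZZPZ}, has no power beyond its size for Gaussian data when $\Sigma_2$ is a rotation of $\Sigma_1$.
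\end{Rem}

\section{Numerical comparison}

The table gives worst-case efficiencies over $I\le\Sigma\le\kappa I$. The entries are values of the limiting formulas, not simulations.

\begin{center}
\begin{tabular}{lccccc}
\hline
$(c,\kappa)$ & $(0.5,1.5)$ & $(0.5,4)$ & $(0.9,4)$ & $(1,10)$ & $(2,4)$\\ \hline
Frobenius test, $\kappa^{-2}$ & 0.444 & 0.063 & 0.063 & 0.010 & 0.063\\
Affine invariant bound, $(1-c)_+$ & 0.500 & 0.500 & 0.100 & 0 & 0\\
Minimax test, $c\,\cE_*$ & 0.571 & 0.500 & 0.167 & 0.053 & 0.087\\ \hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{T1}}

We expand the statistics in centered terms, reduce to Gaussian entries, and count cycles. For later use, note that in the Gaussian case $\Sigma$ need not be invertible. The proof only uses \eqref{cov} with $I+s_k\Theta\ge0$, a bound on $\|\Sigma\|$, and $H_n\to H$. These conditions also bound $\|\Theta\|$, $\|\Delta\|$ and $\|\Gamma_k\|$.

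\medskip\noindent\textbf{The expansion.}
Put $\xi_k=x_kx_k^\T-I$, so that
\[
y_ky_k^\T=\Sigma+s_k\Delta+\Gamma_k\xi_k\Gamma_k^\T .
\]
Insert this in $\prod_jy_{k_j}^\T y_{k_{j+1}}=\tr\prod_jy_{k_j}y_{k_j}^\T$. Each of the $L$ positions receives one of the types $\Sigma,\Delta,\xi$. Call positions $1$ and $r+2$ marked. If $\ell\ge1$ positions have type $\xi$, averaging over the other indices gives a term
\begin{equation}\label{term}
\frac1{(n)_\ell}{\sum_{k_1,\dots,k_\ell}}^{\!\!*}\ v(k)\tr(\xi_{k_1}D_1\cdots\xi_{k_\ell}D_\ell).
\end{equation}
Here $D_j=\Gamma_{k_j}^\T B_j\Gamma_{k_{j+1}}$, with $B_j$ a product of factors $\Sigma$ and $\Delta$. The weight $v(k)$ is an average of products of labels, and is bounded. Since $\sum s_k=0$, we have $v=O(1/n)$ whenever a position not of type $\xi$ carries exactly one label factor.

For any matrix $B$, $\operatorname{Var}(x_k^\T Bx_k)\le\gamma_4\|B\|_F^2$. So the covariance operator of $\xi_{k_1}\otimes\dots\otimes\xi_{k_\ell}$ has norm at most $\gamma_4^\ell$. The trace in \eqref{term} is a linear form in this tensor, and its coefficient array has squared norm $\prod_j\|D_j\|_F^2$. Summands with different index sets are orthogonal. Hence
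\begin{equation}\label{L2}
E|\eqref{term}|^2\le Cn^{-\ell}\max_k\ v(k)^2\prod_{j}\|D_j\|_F^2 .
\end{equation}
The same bound holds for any part of the coefficient array, with the product replaced by the squared norm of that part. Since $\|D_j\|_F^2\le Cp$, every term \eqref{term} is $O_p(1)$.

Consider the terms with $\ell=0$. If exactly the marked positions have type $\Delta$, we get $(1+O(1/n))\tr(\Delta\Sigma^r\Delta\Sigma^{r'})$. If no position has type $\Delta$, we get $-\tr\Sigma^L/(n-1)$. Every other term has a position with exactly one label factor, and a trace of size $O(\sqrt p\,\|\Delta\|_F)$. It is therefore $O(\|\Delta\|_F/\sqrt n)$, which is always $O(1)$. This proves (i) for $U_{r,r'}$. The same expansion without marks gives $n\hat\mu_L=\tr\Sigma^L+O_p(1)$.

From now on $\rho_n$ is bounded, so $\|\Delta\|_F=O(1)$. Summing the terms with $\ell=0$ gives
\[
EU(q)=\tr[\{\Theta g(\Sigma)\}^2]-B(q)+o(1).
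\]
By \eqref{L2}, a term with $\ell\ge1$ tends to zero in $L^2$ if it contains $\Delta$, or if a marked position has type $\Sigma$. Let $U^\circ$ be the sum of the remaining terms of $U(q)-EU(q)$. In these terms both marked positions have type $\xi$, and no $\Delta$ occurs. We may assume $q\neq0$.

\medskip\noindent\textbf{Reduction to Gaussian entries.}
In $U^\circ$ we have $\ell\ge2$. The part of a coefficient array that multiplies diagonal entries of $\xi_{k_j}$ has squared norm at most
\[
Cp^{\ell-2}\sum_i\|D_{j-1}e_i\|^2\|D_j^\T e_i\|^2=O(p^{\ell-1}).
\]
So deleting the diagonals of all the $\xi_k$ changes $U^\circ$ by $o(1)$ in $L^2$. What remains is a multilinear polynomial of bounded degree in the $x_{ik}$. By the argument for \eqref{L2}, the squared coefficients of the monomials that involve a given column sum to $O(1/n)$.

We use Theorem 2.1 of \cite{MOO}. It concerns a multilinear polynomial of bounded degree and unit variance in independent standardized variables with bounded third absolute moments. If the largest influence of a variable (the sum of the squared coefficients involving it) tends to zero, then the Kolmogorov distance to the same polynomial of Gaussian variables tends to zero. The variance of our polynomial does not depend on the laws of the entries, and is shown below to tend to $4V(q)^2>0$. So it suffices to treat $U^\circ$ for Gaussian entries.

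For Gaussian entries we may take $\Sigma=\diag(\sigma_i)$ and $\Gamma_k=\Sigma^{1/2}(I+s_k\Theta)^{1/2}$. Since $\|\Gamma_k-\Sigma^{1/2}\|_F=O(1)$, \eqref{L2} lets us replace $\Gamma_k$ by $\Sigma^{1/2}$. Each $D_j$ is then a power of $\Sigma$. The coefficients in which two of the $D_j$ use the same coordinate have total squared size $O(p^{\ell-1})$, and can also be deleted.

\medskip\noindent\textbf{Counting cycles.}
Suppose that $j-1$ of the $r$ positions between the marks have type $\xi$. Summing over their locations gives
\[
\sum_{r_1+\dots+r_j=r-j+1}t_1^{r_1+1}\cdots t_j^{r_j+1},
\]
where the $t$'s are the eigenvalues at the coordinates used. This is $t_1\cdots t_j$ times the divided difference of $t^r$. Put $u_j(i_1,\dots,i_j)=\sigma_{i_1}\cdots\sigma_{i_j}\,q[\sigma_{i_1},\dots,\sigma_{i_j}]$. Up to $o(1)$ in $L^2$, and with $\ell=j+j'$,
\begin{equation}\label{cyc}
U^\circ=\sum_{j,j'\ge1}n^{-\ell}{\sum_{k}}^*{\sum_{i}}^*s_{k_1}s_{k_{j+1}}u_j(i_1,\dots,i_j)\,u_{j'}(i_{j+1},\dots,i_\ell)\prod_{e=1}^\ell x_{i_ek_e}x_{i_ek_{e+1}} .
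\end{equation}
This is a sum over simple cycles of the complete bipartite graph on $[p]$ and $[n]$. A cycle with $2\ell$ edges has a coefficient of size $O(n^{-\ell})$, and different cycles give orthogonal monomials.

A cycle with an unordered pair of marked vertices occurs four times in \eqref{cyc}, according to the starting mark and the direction. All four occurrences have the same weight. Two different markings of one cycle contribute $O(1/n)$ in total to the variance, because some label occurs to the first power and $\sum s_k=0$. Using $\sum s_k^2=n$, the variance of \eqref{cyc} is
\[
4\Big(\sum_jn^{-j}\sum_iu_j(i)^2\Big)^2+o(1)\longrightarrow4V(q)^2 .
\]

Normality follows by the usual moment argument for cycle counts. Take a product of cycles with $2N$ edges in total, so that its coefficient is $O(n^{-N})$. Its expectation vanishes unless each edge is used at least twice. The union then has at most $N$ edges and all degrees at least two, so it has at most $N$ vertices. Equality holds only if the cycles coincide in pairs and different pairs are vertex disjoint. Thus only the Wick pairings survive, and all moments converge to those of $N(0,4V(q)^2)$. \qed

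\section{Proof of Theorem \ref{T2}}

We need the following estimates, proved in the Appendix.

\begin{Lemma}\label{omega}
Uniformly in $H\in\cP(A)$, the following hold. For $z\in\mathbb C^+$, $R(\omega(z))<1$ and $|\omega(z)-z|\le C$. The measures $Q_\sigma$, $\sigma\in A\cup\{0\}$, are supported in a fixed compact interval. The function $\omega$ is $1/3$-H\"older continuous on bounded sets, and so extends continuously to $\mathbb R$.
\end{Lemma}

By \eqref{Q}, the ratio of the Poisson integrals of $Q_\nu$ and $F$ at $z$ is
\begin{equation}\label{phi}
\varphi(z)=\int\frac{|\omega(z)|^2}{|\sigma-\omega(z)|^2}\,d\nu(\sigma)=\int\frac{d\nu(\sigma)}{|1+\sigma m(z)|^2}.
\end{equation}
By \eqref{h}, $\nu\le CH$. Since $R(\omega)<1$, the ratio is bounded on bounded sets. So $Q_\nu$ has a bounded density $\varphi_0$ with respect to $F$, and $J(\nu)<\infty$.

Write the data matrix as $O\Lambda^{1/2}Z$. Given $\Theta_0$, the columns $z_k$ of $Z$ are independent $N(0,I+s_k\Theta_0)$, with $\Theta_0=0$ under $P_0$. Because $O$ is Haar distributed, the conditional law of the data given $K=Z^\T\Lambda Z/n$ is the same under $P_0$ and $P_1$. Therefore
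\begin{equation}\label{LR}
\frac{dP_1}{dP_0}=E_0[\mathcal L\mid K],
\end{equation}
where $\mathcal L$ is the likelihood ratio of $Z$. We first approximate $\mathcal L$ by a function of one statistic. We then compute the conditional expectation by taking conditionally independent copies of $Z$ given $K$, as is done with replicas in spin glass theory.

It is enough to work along a subsequence on which the spectral distribution of $D$ converges. Then $\beta_n=\tr D^2/n\to\beta>0$. Put
\[
M=\frac1nZ^\T DZ,\qquad S=\frac1{2\beta}\Big(\sum_{k\ne l}s_ks_lM_{kl}^2+\beta_n\Big),\qquad\tau_0=\frac{\rho\beta}{2c^2}.
\]
Below, $N$ and $N'$ are independent standard normal variables.

\medskip\noindent\textbf{The likelihood ratio with known eigenvectors.}
Let $\Theta_0'$ be an independent copy of $\Theta_0$. Gaussian integration gives, as in \cite{CM},
\[
E_0\mathcal L^2=E\prod_k\det(I-s_k^2\Theta_0\Theta_0')^{-1/2}=Ee^{X+X'},\qquad X=\frac n2\tr\Theta_0\Theta_0' .
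\]
Since $\|\Theta_0\|^2\le C/p$, we have $|\tr(\Theta_0\Theta_0')^j|\le\rho(C/p)^{j-1}$. So $X'$ is bounded, and $|X'|\le Cn|\tr(\Theta_0\Theta_0')^2|+C/p$.

Without the conditioning on $\|\Xi\|$, and for fixed $\Theta_0'$, the trace $\tr(\Theta_0\Theta_0')^2$ is a quadratic form in independent signs. Its second moment is at most $Cp^{-4}\|\Theta_0'\|_F^4$. Hence $X'\to0$ in probability. Also $X=nt_n^2p^{-2}\sum_{i<j}h_ih_j\Xi_{ij}\Xi_{ij}'$. Without the conditioning, the bound $\cosh x\le e^{x^2/2}$ gives $Ee^{uX}\le e^{u^2\tau_0^2+o(1)}$ for fixed $u$. By the Cauchy--Schwarz inequality,
\[
\limsup E_0\mathcal L^2\le e^{\tau_0^2}.
\]

Apply Theorem \ref{T1}(ii) with $q=1$ to the vectors $D^{1/2}z_k$. For every choice of signs, $\tr(\Theta_0D)^2\to\rho\beta^2/c^2$. So $S$ converges in law to $N$ under the null, and to $N+\tau_0$ under the mixture. For bounded continuous $f$, this gives $E_0\mathcal Lf(S)\to Ee^{\tau_0N-\tau_0^2/2}f(N)$. Expanding the square,
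\begin{equation}\label{approx}
\limsup E_0\{\mathcal L-f(S)\}^2\le E\{e^{\tau_0N-\tau_0^2/2}-f(N)\}^2 .
\end{equation}

\medskip\noindent\textbf{The overlap of two copies.}
From now on all expectations are under the null. Let $Z^1,\dots,Z^r$ be conditionally independent copies of $Z$ given $K$, and let $M^u,S^u$ be computed from $Z^u$. Each $Z^u$ is a standard Gaussian matrix, so all moments of $\|M^u\|$ and $\|K\|$ are bounded.

The law of $Z$ is invariant under right multiplication by orthogonal matrices. By averaging over that group, we may choose an equivariant version of its conditional law given $K$. This has two consequences.
\begin{itemize}
\item[(a)] The law of $(Z^1,\dots,Z^r)$ is invariant under right multiplication by a common orthogonal matrix.
\item[(b)] Given $K$, the law of each copy is invariant under changes of sign of the eigenvectors of $K$.
\end{itemize}

\begin{Lemma}\label{overlap}
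$n^{-1}\tr M^1M^2\to c^2\int\varphi_0^2\,dF$ in probability.
\end{Lemma}

\begin{proof}
Let $\lambda_k$ be the eigenvalues of $K$, and let $\tilde M$ be the matrix of $M$ in an eigenbasis of $K$. We show that $\tilde M_{kk}$ is close to a fixed function of $\lambda_k$. The use of two resolvents for this purpose follows work on eigenstate thermalization \cite{CES}.

Let $\zeta_i\in\mathbb R^n$ be the rows of $Z/\sqrt n$, so that $K=\sum\sigma_i\zeta_i\zeta_i^\T$ and $M=\sum h_i\zeta_i\zeta_i^\T$. Fix $z=x+i\eta$ with $0<\eta\le1$, and put $G=(K-z)^{-1}$. Let $G_i,G_{ij}$ be the resolvents with the indicated rows removed. For $i\ne j$,
\[
\zeta_i^\T G\zeta_i=\frac{\zeta_i^\T G_i\zeta_i}{1+\sigma_i\zeta_i^\T G_i\zeta_i},\qquad
\zeta_i^\T G\zeta_j=\frac{\zeta_i^\T G_{ij}\zeta_j}{(1+\sigma_i\zeta_i^\T G_i\zeta_i)(1+\sigma_j\zeta_j^\T G_{ij}\zeta_j)} .
\]
Each factor in the denominators has modulus at least $\eta/|z|$. The quadratic forms in them tend to $m(z)$ in $L^2$, uniformly in $i,j$. The variable $n|\zeta_i^\T G_{ij}\zeta_j|^2$ is bounded in $L^2$, and its mean $n^{-1}E\tr G_{ij}G_{ij}^*$ tends uniformly to $\im m(z)/\eta$.

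The first identity gives $n^{-1}\tr MG\to c\int(\sigma-\omega)^{-1}d\nu$. Hence, weakly in probability and in mean,
\begin{equation}\label{weak}
\frac1n\sum_k\delta_{\lambda_k}\to F,\qquad\frac1n\sum_k\tilde M_{kk}\delta_{\lambda_k}\to cQ_\nu .
\end{equation}
Next, $\tr MGMG^*=\sum_{i,j}h_ih_j|\zeta_i^\T G\zeta_j|^2$. Separating $i=j$ from $i\ne j$ gives
\begin{equation}\label{two}
\limsup\frac1nE\tr MGMG^*\le C\int\frac{dH(t)}{|t-\omega(z)|^2}+c^2\varphi(z)^2\,\frac{\im m(z)}\eta .
\end{equation}
By Lemma \ref{omega}, the first term is at most $C/(1+x^2)$, uniformly in $\eta\le1$.

We integrate over $x$. By residues,
\[
\frac\eta\pi\int\tr MGMG^*\,dx=\sum_{k,l}\frac{4\eta^2\tilde M_{kl}^2}{(\lambda_k-\lambda_l)^2+4\eta^2}\ge\sum_k\tilde M_{kk}^2 .
\]
The bound $\|G\|\le(1+\|K\|/\eta)/|z|$ supplies an integrable majorant, so \eqref{two} may be integrated. By the Cauchy--Schwarz inequality,
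\[
\varphi(z)^2\im m(z)\le\int\varphi_0(t)^2\im\frac1{t-z}\,dF(t),
\]
and the integral of the right side over $x$ is $\pi\int\varphi_0^2dF$. Letting $\eta\to0$ after $n\to\infty$, we obtain
\[
\limsup\frac1nE\sum_k\tilde M_{kk}^2\le c^2\int\varphi_0^2\,dF .
\]
Together with \eqref{weak}, this shows that for bounded continuous $f$,
\[
\limsup\frac1nE\sum_k\{\tilde M_{kk}-f(\lambda_k)\}^2\le\int(c\varphi_0-f)^2dF .
\]
The right side can be made arbitrarily small. Since the two copies share the $\lambda_k$, it follows that $n^{-1}\sum_k\tilde M^1_{kk}\tilde M^2_{kk}\to c^2\int\varphi_0^2dF$. Finally, by (b),
\[
E\Big(\frac1n\sum_{k\ne l}\tilde M^1_{kl}\tilde M^2_{kl}\Big)^2=\frac2{n^2}E\sum_{k\ne l}(\tilde M^1_{kl}\tilde M^2_{kl})^2\le\frac2{n^2}E\|M^1\|^2\|M^2\|_F^2=O(1/n).\qedhere
\]
\end{proof}

Let $\bar M^u$ be the traceless part of $M^u$. We have $n^{-1}\tr M\to c$ and $n^{-1}\tr M^2\to\beta+c^2$. So Lemma \ref{overlap} gives
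\begin{equation}\label{beta}
\frac1n\tr\bar M^u\bar M^v\to\beta_{uv},\qquad\beta_{uu}=\beta,\quad\beta_{uv}=c^2J(\nu)\ \ (u\ne v).
\end{equation}

\medskip\noindent\textbf{A joint CLT for the copies.}
Put $\xi_k=z_kz_k^\T-I$ and $a_k=n^{-2}\tr\xi_kD^2$. Define $W_{kk}=0$ and, for $k\neq l$,
\[
W_{kl}=n^{-2}\tr(\xi_kD\xi_lD)=M_{kl}^2-\beta_n/n-a_k-a_l .
\]
The $a_k$ are independent and centered, with $Ea_k^2=O(n^{-3})$. So \eqref{cov} gives $2\beta S=s^\T Ws+o_p(1)$.

The variables $W_{kl}$, $k<l$, are centered and uncorrelated, with $EW_{kl}^4=O(n^{-4})$. Moreover, $EW_{12}W_{23}W_{34}W_{41}$ is $n^{-8}$ times the trace of the fourth power of the map $B\mapsto2DBD$ on symmetric matrices. It is therefore $O(n^{-6})$. Hence $E\tr W^4=O(1/n)$, and $\|W\|\to0$ in probability.

We claim that
\begin{equation}\label{WW}
\tr W^uW^v=\frac1{n^2}\sum_{k\ne l}\{n(M^u_{kl})^2-\beta\}\{n(M^v_{kl})^2-\beta\}+o_p(1)\longrightarrow2\beta_{uv}^2 .
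\end{equation}
By (a), we may conjugate all the $\bar M^u$ by an independent Haar matrix. Realize its first four columns as $Y(Y^\T Y)^{-1/2}$, where $Y$ is an $n\times4$ standard Gaussian matrix. As $\bar M^u$ is traceless, $n^{-1/2}Y^\T\bar M^uY=O_p(1)$. So $\sqrt n$ times the leading $4\times4$ block of the conjugated matrix equals $n^{-1/2}Y^\T\bar M^uY+o_p(1)$.

Condition on the $\bar M^u$ and on columns $1$ and $3$ of $Y$. By \eqref{beta}, the vectors $(\sqrt nM^u_{12})_u$ and $(\sqrt nM^u_{34})_u$ converge to independent centered Gaussian vectors with covariance $(\beta_{uv})$. All their moments are bounded. By exchangeability, the average in \eqref{WW} has mean tending to $2\beta_{uv}^2$ and variance tending to zero. This proves the claim.

By (a) again, the joint law of the $s^\T W^us$ does not change if $s$ is permuted uniformly at random, independently of the copies. Couple the permuted $s$ with a vector $\tilde s$ of independent draws from the empirical distribution of the labels, so that they differ in $O_p(\sqrt n)$ places. Since the $W_{kl}$ are uncorrelated, $s^\T W^us-\tilde s^\T W^u\tilde s=o_p(1)$.

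A quadratic form with zero diagonal in independent, bounded, standardized variables is asymptotically normal if its spectral norm is negligible compared with its Frobenius norm \cite{dJ}. Apply this, conditionally on the copies, to linear combinations of the $W^u$. The conditional covariances are $2\tr W^uW^v\to4\beta_{uv}^2$. Hence $(S^1,\dots,S^r)$ converges to a centered Gaussian vector with unit variances and all correlations equal to $\vartheta^2$, where $\vartheta=c^2J(\nu)/\beta$.

\medskip\noindent\textbf{Conclusion.}
For bounded continuous $f$, the $r$th moment of $E_0[f(S)\mid K]$ is $E\prod_uf(S^u)$. By the method of moments,
\[
E_0[f(S)\mid K]\stackrel{D}\longrightarrow E\big[f(\vartheta N+\sqrt{1-\vartheta^2}N')\mid N\big].
\]
Let $f$ approach $e^{\tau_0x-\tau_0^2/2}$ in Gaussian $L^2$. Conditional expectation is a contraction in $L^2$, so \eqref{LR} and \eqref{approx} give
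\[
\frac{dP_1}{dP_0}\stackrel{D}\longrightarrow\exp(\vartheta\tau_0N-\vartheta^2\tau_0^2/2).
\]
Here $\vartheta\tau_0=\rho J(\nu)/2=\tau$, which does not depend on the subsequence. The statement about power follows from Le Cam's third lemma and the Neyman--Pearson lemma. \qed

\section{Proof of Theorem \ref{T3}}

The next lemma connects the variance in Theorem \ref{T1} with the information in Theorem \ref{T2}.

\begin{Lemma}\label{dual}
For $\nu\in\cP(A)$,
\begin{equation}\label{Jdual}
J(\nu)^{1/2}=\sup_{V(q)\le1}\int tq(t)\,d\nu(t).
\end{equation}
The minimum in \eqref{E} is attained, and $\cE_d(H)\uparrow\cE(H)$.
\end{Lemma}

\begin{proof}
For large $|w|$ we have $\omega(\psi(w))=w$, where $\omega$ is extended by reflection. Put
\begin{equation}\label{fw}
f_w(x)=\frac w{\psi(w)-x}-1,\qquad\text{so that}\qquad\int f_w\,dQ_\sigma=\frac\sigma{w-\sigma}
\end{equation}
for $\sigma\in A\cup\{0\}$, by \eqref{Q}. At infinity, $f_w=\sum_{j\ge1}p_j(x)w^{-j}$ with $p_j$ monic of degree $j$. Thus $\int p_j\,dQ_\sigma=\sigma^j$. Let
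\[
f_q=\sum_rq_rp_{r+1}=\frac1{2\pi i}\oint q(w)f_w\,dw,
\]
the integral being over a large circle. Then $\int f_q\,dQ_\sigma=\sigma q(\sigma)$, and the $f_q$ are exactly the polynomials with mean zero under $F=Q_0$.

Partial fractions and $\int(\psi(w)-x)^{-1}dF=1/w$ give
\begin{equation}\label{ff}
\int f_wf_{w'}\,dF=\frac{w-w'}{\psi(w)-\psi(w')}-1=\sum_{j\ge1}\Big(c\int\frac{t^2\,dH(t)}{(w-t)(w'-t)}\Big)^j .
\end{equation}
Since $(2\pi i)^{-1}\oint q(w)\prod_{i\le j}(w-t_i)^{-1}dw=q[t_1,\dots,t_j]$, we get $\int f_q^2\,dF=V(q)$.

Now $J(\nu)^{1/2}$ is the supremum of $\int f\,dQ_\nu$ over continuous $f$ with $\int f\,dF=0$ and $\int f^2dF\le1$. Polynomials suffice because the supports are compact. This proves \eqref{Jdual}. It also shows that $J$ is lower semicontinuous, so its minimum is attained.

The integral in \eqref{Jdual} is bilinear and continuous, and $\cP(A)$ is compact and convex. The minimax theorem gives
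\[
\cE(H)^{1/2}=\sup_{V(q)\le1}\min_{t\in A}tq(t).
\]
By homogeneity, the square of the right side is $\sup_d\cE_d(H)$.
\end{proof}

\noindent\textbf{Proof of (i).}
Fix $d$. Take any sequence of laws satisfying Assumption 1 with the spectrum of $\Sigma$ in $A$. Pass to a subsequence with $H_n\to H$ and $\rho_n\to\rho_\infty\in[0,\infty]$.

The minimizer of a positive definite form over the closed convex set $\mathcal Q_d$ is unique and depends continuously on the form. By Theorem \ref{T1}(i), $\hat q$ converges in probability to the minimizer $q$ of $V$. With $\hat g=t\hat q$, the same statement gives
\[
U(\hat q)-\tr[\{\Theta\hat g(\Sigma)\}^2]=U(q)-\tr[\{\Theta g(\Sigma)\}^2]+o_p(1)=O_p(1).
\]
In an eigenbasis of $\Sigma$,
\[
\tr[\{\Theta\hat g(\Sigma)\}^2]=\sum_{i,j}\Theta_{ij}^2\,\hat g(\sigma_i)\hat g(\sigma_j)\ge\rho_n .
\]
If $\rho_\infty=\infty$, the power therefore tends to one. Otherwise, Theorem \ref{T1}(ii) shows that it is at least $\Phi(\rho_\infty\cE_d(H)/2-z_\alpha)-o(1)$, and that it tends to $\alpha$ under the null. This proves the statement for fixed $d$.

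The function $\cE_d$ is continuous in $H$. So the subsequence argument gives numbers $\varepsilon_{n,d}\to0$ with the following property, uniformly over all the laws considered. The size is within $\varepsilon_{n,d}$ of $\alpha$, and the power is at least $\Phi(\rho_n\cE_d(H_n)/2-z_\alpha)-\varepsilon_{n,d}$. Choose $d_n\to\infty$ so slowly that $\varepsilon_{n,d_n}\to0$. If $H_n\to H$, then $\liminf\cE_{d_n}(H_n)\ge\cE_d(H)$ for every $d$. Lemma \ref{dual} completes the proof.

\medskip
Theorem \ref{T2} requires $\nu\le CH$, and the minimizer in \eqref{E} need not satisfy this. The following lemma, proved in the Appendix, bridges the gap. We write $J_H$ to show the dependence on $H$. Let $\mathcal U=\{\sigma>0:R(\sigma)>1\}$, which is open by Fatou's lemma.

\begin{Lemma}\label{reg}
(i) Under Assumption 4, every $\nu\in\cP(A)$ with $J_H(\nu)<\infty$ has $\nu(\mathcal U)=1$.

(ii) Let $A'\subset A\cap\mathcal U$ be compact. If $H_j\to H$ in $\cP(A)$ and $\nu_j\to\nu$ in $\cP(A')$, then $J_{H_j}(\nu_j)\to J_H(\nu)$.
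\end{Lemma}

\noindent\textbf{Proof of (ii) and (iii).}
Fix $\varepsilon>0$ and let $\nu_*$ attain \eqref{E}. We have $J(\nu_*)\le J(H)<\infty$, so $\nu_*(\mathcal U)=1$. Let $\nu$ be $\nu_*$ conditioned on a compact set $A'\subset A\cap\mathcal U$. Then $Q_\nu\le Q_{\nu_*}/\nu_*(A')$. So $J_H(\nu)<\cE(H)+\varepsilon$ if $A'$ is large enough.

Put $H_\theta=(1-\theta)H+\theta\nu$. By Lemma \ref{reg}(ii), $J_{H_\theta}(\nu)<\cE(H)+\varepsilon$ for some $\theta\in(0,\varepsilon)$. Choose $\lfloor\theta p\rfloor$ eigenvalues in $A$ with limiting distribution $\nu$, and give them weights $h_i=1/\theta$. Choose the others with limiting distribution $H$, and give them weight zero. Then \eqref{h} holds.

By Theorem \ref{T2}, the average power of $\phi_n$ under this prior is at most $\Phi(\rho\{\cE(H)+\varepsilon\}/2-z_\alpha)+o(1)$. Some alternative in the support of the prior has power no larger than the average. Letting $\varepsilon\to0$ slowly with $n$ proves (ii).

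In (iii), we have $A\cap\mathcal U\subset\operatorname{supp}H$, since $\psi'=1-R$ off the support. Approximate $\nu$ by a finitely supported measure on $A'$. Replace each atom by a narrow continuous bump function times $H$, normalized to the same mass. By Lemma \ref{reg}(ii), applied to a slightly larger compact set, this gives a probability measure $h\,dH$ with $h$ continuous and $J_H(h\,dH)<\cE(H)+\varepsilon$. Apply Theorem \ref{T2} to the prescribed eigenvalues with $h_i=h(\sigma_i)$, and finish as before. \qed

\section{Proof of Theorem \ref{T4}}

\noindent\textbf{Proof of (i).}
By scaling, take $b=1$. Put $a_*=\max\{a,1-c\}=1/\kappa_*$. Then $(1-a_*)^2<c$ and $\cE_*=a_*^2/\{c-(1-a_*)^2\}$.

For $H=\delta_1$, we have $V(q)=\sum_{j\ge0}c^{j+1}\{q^{(j)}(1)/j!\}^2$. If $q\in\mathcal Q_d$, Taylor's formula and the Cauchy--Schwarz inequality give
\[
1\le a_*^2q(a_*)^2\le a_*^2V(q)\sum_{j\ge0}\frac{(1-a_*)^{2j}}{c^{j+1}}=V(q)\,\cE_* .
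\]
So $\cE(\delta_1)\le\cE_*$.

Now let $H\in\cP(A)$ be arbitrary. Take $v>0$ with $(1+v)^2>c$, and put $w=-v$. Then $R(w)\le c/(1+v)^2<1$, so $\psi'(w)>0$. By uniqueness, $\omega$ agrees near $\psi(w)$ with the local inverse of $\psi$, which is real and negative on the real axis. Thus $\psi(w)$ lies outside the supports of $F$ and $Q_\nu$, and \eqref{fw} holds at this $w$. As in \eqref{ff},
\[
\int f_w^2\,dF=\frac1{\psi'(w)}-1=\frac{R(w)}{1-R(w)}.
\]
Hence every $\nu\in\cP(A)$ satisfies
\[
J(\nu)\ge\frac{(\int f_w\,dQ_\nu)^2}{\int f_w^2\,dF}\ge\Big(\frac a{a+v}\Big)^2\Big\{\frac{(1+v)^2}c-1\Big\}.
\]
If $1-c<a<1$, the choice $v=(c-1+a)/(1-a)$ makes the right side equal to $\cE_*$. If $a\le1-c$ let $v\to0$, and if $a=1$ let $v\to\infty$. In all cases $\cE(H)\ge\cE_*$. The statement about power follows from Theorem \ref{T3}, since $\cP(A)$ is compact and $\delta_1$ satisfies Assumption 4.

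\medskip\noindent\textbf{Proof of (ii).}
For $q\in\mathcal Q_d$, the first term of $V(q)$ is at least $c$. So $c\,\cE\le1$. In the case of equality there are feasible $q_k$ with $V(q_k)\to c$. The first term of \eqref{V} forces $q_k\to1/t$ in $L^2(H)$. The second forces $q_k(t)-q_k(t')\to0$ in $L^2(H\otimes H)$. Hence $H$ is a point mass.

Let $c<1$. Then $F(\{0\})\ge1-c$, because $K$ has rank at most $p$. Thus $\omega(i\eta)\to0$ as $\eta\to0$, and $Q_\nu(\{0\})=0$ by \eqref{Q}. The Cauchy--Schwarz inequality gives $J(\nu)\ge(1-c)/c$, with equality if and only if $cQ_\nu=F-(1-c)\delta_0$.

Write $G_\nu(w)=\int(w-t)^{-1}d\nu(t)$, so that $\psi(w)=w\{1-c+cwG_H(w)\}$. By \eqref{Q}, the equality condition becomes
\begin{equation}\label{bool}
G_\nu(w)=\frac{G_H(w)}{1-c+cwG_H(w)} .
\end{equation}
The reciprocal of the right side is $(1-c)/G_H(w)+cw$. It maps $\mathbb C^+$ to itself and is asymptotic to $w$. So \eqref{bool} defines a probability measure $\nu$ on $\mathbb R$, known as a Boolean convolution power of $H$.

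Outside $[a,b]$, $G_H$ is real, analytic and nonzero. Therefore $\nu$ is carried by $[a,b]$ exactly when the denominator in \eqref{bool} has no real zero outside $[a,b]$. This denominator equals $1-c\int t/(t-w)\,dH$. It is positive for $w>b$. On $(-\infty,a)$ it decreases strictly from $1$ to $1-c\int t/(t-a)\,dH$. So it has a zero exactly when \eqref{crit} holds. Since the minimum in \eqref{E} is attained, this proves (ii). \qed

\section{Appendix}

Both proofs use the identities
\begin{equation}\label{psi}
\psi(w)=w+\mu_1+c\int\frac{t^2}{w-t}\,dH(t),\qquad\im\psi(w)=\{1-R(w)\}\im w .
\end{equation}

\subsection{Proof of Lemma \ref{omega}}

By \eqref{psi}, $R(\omega)<1$, and then $|\omega-z|\le\mu_1+\sqrt{\mu_2}$ by the Cauchy--Schwarz inequality. For large $|z|$ it follows that $R(\omega)\le1/2$, $\im\omega\le2\im z$ and $|\sigma-\omega|\ge1$. Stieltjes inversion then bounds the supports.

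The H\"older estimate is in the spirit of Biane \cite{Bi}. Let $w_j=\omega(z_j)$, with $z_1\ne z_2$ in a bounded set. Using $1\ge\{R(w_1)+R(w_2)\}/2$,
\begin{align*}
\operatorname{Re}\frac{z_1-z_2}{w_1-w_2}&=1-\operatorname{Re}\int\frac{ct^2\,dH(t)}{(w_1-t)(w_2-t)}\\
&\ge\frac c2\int t^2\Big|\frac1{w_1-t}-\frac1{\bar w_2-t}\Big|^2dH(t)\ge\frac{|w_1-\bar w_2|^2}C .
\end{align*}
Since $|w_1-\bar w_2|\ge|w_1-w_2|$, we get $|w_1-w_2|^3\le C|z_1-z_2|$. \qed

\subsection{Proof of Lemma \ref{reg}}

(i) Let $\varphi_0=dQ_\nu/dF\in L^2(F)$. The measure $Q_\nu$ has no atoms. Indeed, an atom $x$ of $Q_\nu$ would be an atom of $F$. Then $\omega(x+i\eta)\to0$, and the Stieltjes transform of $Q_\nu$ would stay bounded at $x+i\eta$, which is impossible at an atom.

Fix $\sigma\in A$ with $R(\sigma)\le1$. For $0<y\le1$, put $w=\sigma+iy$, $z=\psi(w)$ and $\eta=\im z$. Then
\[
\frac\eta y=1-R(w)=1-R(\sigma)+cy^2\int\frac{t^2\,dH(t)}{(t-\sigma)^2|t-w|^2}\ge1-R(\sigma)+\frac{y^2}C .
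\]
So $\eta>0$, $\omega(z)=w$ and $\im m(z)=y/|w|^2$. As $y\to0$, $z$ converges to a real number $x_0$, by dominated convergence. The functions
\[
e_y(x)=\Big\{\frac\eta{\im m(z)}\Big\}^{1/2}\im\frac1{x-z}
\]
have norm at most one in $L^2(F)$. They tend to zero uniformly outside any neighborhood of $x_0$. The integral of $\varphi_0^2\,dF$ over a small neighborhood of $x_0$ is small, because $Q_\nu$ has no atom there. Hence $\int e_y\,dQ_\nu\to0$. On the other hand, by \eqref{Q},
\[
\int e_y\,dQ_\nu=|w|\Big(\frac\eta y\Big)^{1/2}\int\frac{y\,d\nu(t)}{|t-w|^2}\ge\sigma\Big\{1-R(\sigma)+\frac{y^2}C\Big\}^{1/2}\frac{\nu([\sigma-y,\sigma+y])}{2y}.
\]
It follows that $\nu(\{\sigma\})=0$. By Assumption 4, $\nu\{R=1\}=0$. It also follows that the symmetric derivative of $\nu$ with respect to Lebesgue measure vanishes at each $\sigma\in A$ with $R(\sigma)<1$. A finite measure gives no mass to the set where this derivative is zero. Thus $\nu(\mathcal U)=1$.

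(ii) The map $(H,w)\mapsto R_H(w)$ is lower semicontinuous on $\cP(A)\times\mathbb C$. By compactness there is $r>0$ such that, for large $j$, $R_{H_j}(w)>1$ whenever $\operatorname{dist}(w,A')<r$. By Lemma \ref{omega}, the corresponding functions $\omega_j$ stay at distance at least $r$ from $A'$.

For $z\in\mathbb C^+$, any limit point $w$ of $\omega_j(z)$ has $\im w\ge\im z$ and solves $\psi(w)=z$. So $\omega_j\to\omega$. By the H\"older estimate, the convergence is locally uniform on the closed half-plane. In particular the measures $F_j$ converge weakly to $F$.

The functions $\varphi_j$ defined by \eqref{phi} from $(H_j,\nu_j)$ are therefore continuous up to the real line, and converge locally uniformly to $\varphi$. They are ratios of Poisson integrals, so Stieltjes inversion shows that their boundary values are the densities $dQ_{\nu_j}/dF_j$. The same holds for $\varphi$. As the supports are uniformly bounded,
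\[
J_{H_j}(\nu_j)=\int(\varphi_j-1)^2dF_j\longrightarrow\int(\varphi-1)^2dF=J_H(\nu).
\]
\qed

\end{document}
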